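\documentclass[12pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\la}{la}

\begin{document}
\title{A short proof of the Linear Arboricity Conjecture for robust expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{abstract}
The Linear Arboricity Conjecture, posed by Akiyama, Exoo and Harary in 1980, asserts that $\lceil(\Delta(G)+1)/2\rceil$ linear forests suffice to decompose a graph $G$. Gao and Shan proved it for large robust expanders of linear minimum degree. We give a short proof of their theorem, by showing that such a graph $G$ decomposes into $\lceil\Delta(G)/2\rceil$ subgraphs, each of which is a cycle or a linear forest.
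\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. A \emph{linear forest} is a graph whose components are paths. Harary~\cite{H} defined the \emph{linear arboricity} $\la(G)$ of a graph $G$ as the least number of linear forests into which $G$ decomposes. A linear forest has at most two edges at any vertex, so $\la(G)\ge\lceil\Delta(G)/2\rceil$. Akiyama, Exoo and Harary~\cite{AEH} predicted that this is never far from the truth.

\begin{conj}[Linear Arboricity Conjecture]\label{conj}
If $G$ has maximum degree $\Delta$, then $\la(G)\le\lceil(\Delta+1)/2\rceil$.
\end{conj}

Alon~\cite{A} showed that $\la(G)\le\Delta/2+o(\Delta)$. Later improvements of the error term include those of Ferber, Fox and Jain~\cite{FFJ} and of Lang and Postle~\cite{LP}, who reached $O(\Delta^{1/2}\log^4\Delta)$. For graphs on $n$ vertices, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM} obtained the error term $O(\log n)$. The exact bound was proved by Glock, K\"uhn and Osthus~\cite{GKO} for dense quasirandom graphs that are nearly regular, and for large regular graphs of degree at least $\lfloor(n-1)/2\rfloor$. For binomial random graphs, see Dragani\'c and Krivelevich~\cite{DK}.

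The exact results for dense graphs rest on robust expansion. Let $0<\nu\le\tau<1$, and let $G$ have $n$ vertices. For $S\subseteq V(G)$, write $RN_\nu(S)$ for the set of vertices with at least $\nu n$ neighbors in $S$. Then $G$ is a \emph{robust $(\nu,\tau)$-expander} if $|RN_\nu(S)|\ge|S|+\nu n$ whenever $\tau n\le|S|\le(1-\tau)n$. K\"uhn and Osthus deduced the following theorem from its directed version~\cite{KO13}.

\begin{thm}[{\cite[Theorem 1.2]{KO14}}]\label{thm:KO}
For each $\alpha>0$ there is $\tau>0$ such that, for each $\nu>0$ and all sufficiently large $n$, every $r$-regular robust $(\nu,\tau)$-expander on $n$ vertices with $r\ge\alpha n$ and $r$ even decomposes into Hamilton cycles.
\end{thm}

Theorem~\ref{thm:KO} says nothing directly about irregular graphs, and an irregular robust expander need not lie in a regular robust expander of the same maximum degree. Gao and Shan overcame this obstacle. Our purpose is to give a short proof of their result.

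\begin{thm}[{\cite[Theorem 1.5]{GS}}]\label{thm:main}
For each $\alpha>0$ there is $\tau>0$ such that, for each $\nu>0$, there is $N_0$ with the following property. Every robust $(\nu,\tau)$-expander $G$ on $n\ge N_0$ vertices with $\delta(G)\ge\alpha n$ satisfies $\la(G)\le\lceil(\Delta(G)+1)/2\rceil$.
\end{thm}

As they observed, the theorem covers dense quasirandom graphs of linear minimum degree, and large graphs with $\delta(G)\ge(1+\ve)n/2$. Our proof shows that one may take $\tau=\alpha/5$.

Like the proof in~\cite{GS}, ours uses Theorem~\ref{thm:KO} and a linkage theorem of K\"uhn, Lo, Osthus and Staden~\cite{KLOS} as black boxes. Apart from these it needs only Hoeffding's inequality and Walecki's decomposition of complete graphs. Two changes make it shorter. First, we allow cycles as well as linear forests in the decomposition, and break all the cycles at a single extra vertex. This removes the parity cases of~\cite{GS}, together with the matching theory and degree sequence results used there. Second, we treat the vertices of low degree with one random partition of the edges, in which such vertices are omitted from some of the parts. This replaces the degree reduction algorithm of~\cite{GS} and the theorem of Gir\~ao, Granet, K\"uhn, Lo and Osthus~\cite[Lemma 7.3]{GGKLO} on spanning configurations of prescribed shape, on which that algorithm depends.

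Several ingredients come from earlier work. Deleting a few cycles and paths to reach a regular graph, and adding a vertex to pass between cycles and paths, are techniques of Glock, K\"uhn and Osthus~\cite{GKO}. Our Lemma~\ref{lem:near} is a variant of their argument and of~\cite[Lemma 3.3]{GS}; the Hamilton cycles it supplies are also available from the work of Osthus and Staden~\cite{OS}. Passing to a larger expander when many vertices have low degree is the idea of Case~1 in~\cite{GS}. Pfenninger~\cite{P}, working with regular multigraphs, splits the edges randomly into boundedly many parts and uses one part to deal with the leftovers of the others. We do the same, but our parts have different vertex sets and the probabilities depend on the degrees.

Section~2 collects elementary facts about robust expansion, and Theorem~\ref{thm:main} is proved in Section~3.

\section{Notation and Preliminaries}

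For $S,T\subseteq V(G)$, not necessarily disjoint, $e_G(S,T)$ is the number of pairs $(s,t)\in S\times T$ with $st\in E(G)$. We write $N(v)$ for the neighborhood of $v$, and $[p,q]$ for the set of integers $i$ with $p\le i\le q$. A \emph{piece} is a graph that is either a cycle or a linear forest, possibly without edges. Every subgraph of a piece is a piece.

The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. The constants in a hierarchy lie in $(0,1)$ and are chosen from right to left.

\subsection{Robust expansion in terms of edges}

It is convenient to combine expansion and minimum degree into one condition. Call a graph $G$ on $n$ vertices \emph{$\mu$-robust} if
\[
e_G(S,T)\ge\mu n\min\{|S|,|T|\}\quad\text{for all $S,T\subseteq V(G)$ with $|S|+|T|\ge(1-\mu)n$.}
\]
This property survives adding edges and decreasing $\mu$. Taking $|S|=1$ and $T=V(G)$ shows that it implies $\delta(G)\ge\mu n$. The next lemma restates standard facts in this language.

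\begin{lem}\label{lem:basic}
Let $G$ be a graph on $n$ vertices and let $0<\mu<1$.
\begin{enumerate}[(a)]
\item If $G$ is $\mu$-robust, $0<\tau<1$ and $0<\nu\le\mu\tau/2$, then $G$ is a robust $(\nu,\tau)$-expander.
\item If $G$ is $\mu$-robust, then deleting at most $\mu n/4$ vertices and at most $\mu n/4$ edges at each vertex leaves a $(\mu/2)$-robust graph.
\item Let $\beta\ge\mu$ and $\delta(G)\ge3\beta n$. Suppose that $e_G(S,T)\ge\mu n^2$ whenever $\beta n\le|S|\le|T|\le(1-2\beta)n$ and $|S|+|T|\ge(1-\mu)n$. Then $G$ is $\mu$-robust.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\tau n\le|S|\le(1-\tau)n$ and $|RN_\nu(S)|<|S|+\nu n$. The set $T=V(G)\setminus RN_\nu(S)$ satisfies $|S|+|T|>(1-\nu)n$ and $|T|>\tau n/2$. Hence $e_G(S,T)\ge\mu\tau n^2/2\ge\nu n^2$. But $e_G(S,T)<\nu n|T|$ by the definition of $T$, a contradiction.

(b) Let the remaining graph have $n'$ vertices. Then $(1-\mu/2)n'\ge(1-\mu)n$, and the deleted edges lower $e_G(S,T)$ by at most $(\mu n/4)\min\{|S|,|T|\}$.

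(c) Let $|S|\le|T|$ and $|S|+|T|\ge(1-\mu)n$. If $|T|\ge(1-2\beta)n$, then each vertex of $S$ has at least $\beta n\ge\mu n$ neighbors in $T$. Otherwise $|S|\ge\beta n$, and the hypothesis applies.
\end{proof}

\subsection{Random subgraphs and unions}

The first lemma below is a version of~\cite[Lemma 3.2]{KO14} in which the edges may have different probabilities.

\begin{lem}\label{lem:random}
Let $1/n\ll\mu'\ll\mu,p$, and let $G$ be a $\mu$-robust graph on $n$ vertices. Form a spanning subgraph $R$ by keeping the edges of $G$ independently, each with probability at least $p$. With probability at least $1-1/n$, the graph $R$ is $\mu'$-robust and every degree in $R$ is within $n^{2/3}$ of its expectation.
\end{lem}

\begin{proof}
By Hoeffding's inequality~\cite{Ho}, a sum of $N$ independent random variables with values between $0$ and $c$ differs from its mean by more than $t$ with probability at most $2\exp(-2t^2/(Nc^2))$. So a given degree deviates by more than $n^{2/3}$ with probability at most $2\exp(-2n^{1/3})$, and a given $e_R(S,T)$ deviates by more than $n^{5/3}$ with probability at most $2\exp(-n^{4/3})$. There are $n$ vertices and $4^n$ pairs $(S,T)$, so with probability at least $1-1/n$ no such deviation occurs.

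In that event, with $\beta=p\mu/4$, we have $\delta(R)\ge p\mu n-n^{2/3}\ge3\beta n$. Also, $e_R(S,T)\ge p\mu\beta n^2-n^{5/3}\ge\mu'n^2$ whenever $|S|,|T|\ge\beta n$ and $|S|+|T|\ge(1-\mu')n$. Now apply Lemma~\ref{lem:basic}(c).
\end{proof}

\begin{lem}\label{lem:glue}
Let $\mu'\ll\mu,\eta$. Suppose that $V(G)$ is partitioned into sets $A$ and $B$ of size $n$ such that $G[A]$ and $G[B]$ are $\mu$-robust and $e_G(A,B)\ge\eta n^2$. Then $G$ is $\mu'$-robust.
\end{lem}

\begin{proof}
Let $\beta=\min\{\mu,\eta\}/6$, so that $\delta(G)\ge3\beta\cdot2n$. By Lemma~\ref{lem:basic}(c), it suffices to show that $e_G(S,T)\ge\mu\beta n^2$ whenever $|S|,|T|\ge2\beta n$ and $|S|+|T|\ge(2-\beta)n$. Write $S_A=S\cap A$, and define $S_B,T_A,T_B$ likewise.

By symmetry, assume that $|S_A|+|T_A|\ge(1-\beta)n$. If $|S_A|,|T_A|\ge\beta n$, then $G[A]$ supplies the required edges. So assume, by the symmetry between $S$ and $T$, that $|S_A|<\beta n$. Then $|S_B|>\beta n$ and $|S_B|+|T_B|>(1-2\beta)n$. If $|T_B|\ge\beta n$, then $G[B]$ supplies the required edges. Otherwise $|T_A|+|S_B|>(2-3\beta)n$, and hence $e_G(S,T)\ge e_G(A,B)-3\beta n^2\ge\eta n^2/2\ge\mu\beta n^2$.
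\end{proof}

\subsection{Spanning cycles and linear forests}

We use the following theorem of K\"uhn, Lo, Osthus and Staden.

\begin{thm}[{\cite[Corollary 6.9(ii)]{KLOS}}]\label{thm:linked}
Let $1/n\ll\nu\ll\tau\ll\alpha<1$, and let $G$ be a robust $(\nu,\tau)$-expander on $n$ vertices with $\delta(G)\ge\alpha n$. If $1\le p\le\nu^4n$ and $x_1,y_1,\dots,x_p,y_p$ are distinct vertices, then $V(G)$ can be covered by vertex-disjoint paths $P_1,\dots,P_p$ of $G$, where $P_i$ joins $x_i$ to $y_i$.
\end{thm}

\begin{lem}\label{lem:span}
Let $1/n\ll\beta\ll\mu$, and let $G$ be a $\mu$-robust graph on $n$ vertices.
\begin{enumerate}[(a)]
\item If $G$ is regular of even degree, then it decomposes into Hamilton cycles.
\item If $Z\subseteq V(G)$ is nonempty and has even size at most $\beta n$, then $G$ has a spanning linear forest in which the vertices of $Z$ have degree $1$ and all other vertices have degree $2$.
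\item $G$ has a Hamilton cycle.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\beta\ll\nu\ll\tau\ll\mu$. Then $\delta(G)\ge\mu n$, and $G$ is a robust $(\nu,\tau)$-expander by Lemma~\ref{lem:basic}(a). So (a) follows from Theorem~\ref{thm:KO}, and (b) from Theorem~\ref{thm:linked}. For (c), apply (b) to the two ends of an edge.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We derive Theorem~\ref{thm:main} from the following statement.

\begin{thm}\label{thm:pieces}
Let $1/n\ll\mu$. Every $\mu$-robust graph $G$ on $n$ vertices decomposes into $\lceil\Delta(G)/2\rceil$ pieces.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:pieces}]
We may assume that $\alpha<1$. Set $\tau=\alpha/5$, let $\nu\le\tau$, and let $n$ be large. Put $k=\lceil(\Delta(G)+1)/2\rceil$. If $2k>n$, then $2k=n+1$. In this case $G\subseteq K_{2k+1}$, and Walecki's decomposition of $K_{2k+1}$ into $k$ Hamilton cycles restricts to a decomposition of $G$ into $k$ linear forests.

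So suppose that $2k\le n$. Form $H$ by adding a vertex $x$ and joining it to any $2k$ vertices of $G$. Then $\Delta(H)=d_H(x)=2k$. We check that $H$ is $\mu$-robust for $\mu=\nu^2/4$, using Lemma~\ref{lem:basic}(c) with $\beta=\alpha/4$. Certainly $\delta(H)\ge\alpha n\ge3\beta(n+1)$. If $S,T\subseteq V(H)$ are as in that lemma, then $S'=S\setminus\{x\}$ satisfies $\tau n\le|S'|\le(1-\tau)n$. Taking robust neighborhoods in $G$, we get
\[
|RN_\nu(S')\cap T|\ge(|S'|+\nu n)+(|T|-1)-n\ge(\nu-\mu)n-2\ge\nu n/2.
\]
Thus $e_H(S,T)\ge\nu^2n^2/2\ge\mu(n+1)^2$, as required.

By Theorem~\ref{thm:pieces}, $H$ decomposes into $k$ pieces. Since $d_H(x)=2k$, every piece contains $x$. Deleting $x$ therefore turns them into $k$ linear forests that decompose $G$.
\end{proof}

We first prove Theorem~\ref{thm:pieces} for nearly regular graphs, where most of the pieces can be taken to be Hamilton cycles.

\begin{lem}\label{lem:near}
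Let $1/n\ll\ve\ll\mu$. Let $G$ be a $\mu$-robust graph on $n$ vertices, and let $k$ be an integer with $2k-\ve n\le d_G(v)\le2k$ for every vertex $v$. Then $G$ decomposes into $k$ pieces, at least $k-\mu n$ of which are Hamilton cycles.
\end{lem}

\begin{proof}
Choose $\ve\ll\beta\ll\mu$, and put $f(v)=2k-d_G(v)$. The vertices with $f(v)$ odd are those of odd degree, so they can be paired up. Partition $V(G)$ into at most $3/\beta$ parts of size at most $\beta n$ without separating any pair. For each part $P$ in turn, delete the edges of the following pieces, each found in the graph that remains at that moment:
\begin{enumerate}[(i)]
\item if $Z=\{v\in P\mid f(v)\text{ is odd}\}$ is nonempty, a spanning linear forest in which the vertices of $Z$ have degree $1$ and all other vertices have degree $2$;
\item for each $i\in[1,\lfloor\ve n/2\rfloor]$, a cycle with vertex set $V(G)\setminus\{v\in P\mid f(v)\ge2i\}$.
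\end{enumerate}
The total number of pieces called for is $t\le(3/\beta)(1+\ve n/2)\le\mu n/8$. So by Lemma~\ref{lem:basic}(b), the remaining graph is always $(\mu/2)$-robust, even after deleting any subset of $P$. Hence all these pieces exist, by Lemma~\ref{lem:span}(b) and~(c).

A vertex $v$ is missed by exactly $\lfloor f(v)/2\rfloor$ of the cycles, has degree $1$ in one forest if $f(v)$ is odd, and has degree $2$ in all the other pieces. It therefore loses exactly $2t-f(v)$ edges. The final graph is $(2k-2t)$-regular and $(\mu/2)$-robust, so Lemma~\ref{lem:span}(a) decomposes it into $k-t$ Hamilton cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Choose constants with
\[
1/n\ll\xi\ll\mu_3\ll\eta\ll\mu_2\ll\ve\ll\mu_1\ll\mu.
\]
Write $V=V(G)$, $d(v)=d_G(v)$ and $\delta=\delta(G)\ge\mu n$. Let
\[
k=\lceil\Delta(G)/2\rceil,\qquad f(v)=2k-d(v),\qquad F=\sum_{v\in V}f(v).
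\]
Note that $0\le f(v)\le2k\le n$. If $F$ is large, we make $G$ nearly regular by adding vertices. If $F$ is small, we do so by deleting cycles.

\medskip
\noindent{\bf Case 1: $F\ge\eta n^2$.}
\medskip

Let $X$ be a cyclically ordered set of $n$ new vertices. Go through the vertices $v\in V$ one at a time, joining $v$ to the next $f(v)$ vertices of $X$. This creates no multiple edges, as $f(v)\le n$. Now every vertex of $V$ has degree $2k$, and every vertex of $X$ has $\lfloor F/n\rfloor$ or $\lceil F/n\rceil$ neighbors in $V$.

Let $\bar d=2k-F/n$ be the average degree of $G$, so that $\mu n\le\bar d\le n-1$. The complete graph on $X$ contains a copy of $G$ and so is $\mu$-robust. Applying Lemma~\ref{lem:random} to it with edge probability $(\bar d-2n^{2/3})/(n-1)\ge\mu/2$, we find a $\mu_1$-robust graph on $X$ whose degrees lie between $\bar d-3n^{2/3}$ and $\bar d-n^{2/3}$. Add its edges, and call the resulting graph on $V\cup X$ by the name $H$.

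All degrees of $H$ lie between $2k-4n^{2/3}$ and $2k$. Since $e_H(V,X)=F\ge\eta n^2$, Lemma~\ref{lem:glue} shows that $H$ is $\mu_3$-robust. By Lemma~\ref{lem:near}, with $\xi$ and $\mu_3$ in place of $\ve$ and $\mu$, the graph $H$ decomposes into $k$ pieces. Hence so does its subgraph $G$.

\medskip
\noindent{\bf Case 2: $F<\eta n^2$.}
\medskip

Let $m=\lfloor\ve n/2\rfloor$ and $r=(1+\mu/4)\,2m$. Define
\[
b(v)=\Big\lfloor\frac{f(v)}{2m}\Big\rfloor,\qquad K=\max_{v\in V}b(v),\qquad V_j=\{v\in V\mid b(v)<j\}\quad\text{for $j\in[1,K]$.}
\]
Then $K\le2/\ve$, and each vertex $v$ lies in exactly $K-b(v)$ of the sets $V_j$. Moreover, $|V\setminus V_j|\le F/(2m)\le\mu n/4$, so $G[V_j]$ is $(\mu/2)$-robust by Lemma~\ref{lem:basic}(b). We will delete $m$ Hamilton cycles of each $G[V_j]$.

To find them, we partition $E(G)$ at random into a graph $L_0$ on $V$ and graphs $L_j$ on $V_j$ for $j\in[1,K]$, treating the edges independently. Consider an edge $uv$ with $d(u)\le d(v)$. It lies in $G[V_j]$ exactly when $u\in V_j$. For each of these $K-b(u)$ indices $j$, put $uv$ into $L_j$ with probability $r/d(u)$; with the remaining probability, put it into $L_0$. Since
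\[
2m(K-b(u))\le(2k-\delta)-(f(u)-2m)=d(u)-\delta+2m\le(1-\mu/2)\,d(u),
\]
the probabilities for $j\ge1$ add up to at most $(1+\mu/4)(1-\mu/2)\le1-\mu/4$. So the partition is well defined. Each edge of $G$ lies in $L_0$ with probability at least $\mu/4$, and each edge of $G[V_j]$ lies in $L_j$ with probability at least $r/n\ge\ve/2$.

For $j\in[1,K]$ and $v\in V_j$ we have
\[
\mathbb E\,d_{L_j}(v)=\sum_{w\in N(v)\cap V_j}\frac{r}{\min\{d(v),d(w)\}}.
\]
The sum has between $d(v)-F/(2m)$ and $d(v)$ terms. As $d(v)-d(w)\le f(w)$, the term for $w$ lies between $r/d(v)$ and $r/d(v)+rf(w)/\delta^2$. Therefore
\[
r-\frac{2\eta n}{\mu}\le r-\frac{rF}{2m\delta}\le\mathbb E\,d_{L_j}(v)\le r+\frac{rF}{\delta^2}\le r+\frac{\eta n}{\mu^2}.
\]
By Lemma~\ref{lem:random} and a union bound over the $K+1$ graphs, we can fix a partition such that
\begin{enumerate}[(i)]
\item $L_0$ is $\mu_1$-robust;
\item for each $j\in[1,K]$, the graph $L_j$ is $\mu_2$-robust and all its degrees are within $\sqrt\eta\,n/5$ of $r$.
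\end{enumerate}

For each $j\in[1,K]$, apply Lemma~\ref{lem:near} to $L_j$, with $\sqrt\eta$, $\mu_2$ and $\lceil\Delta(L_j)/2\rceil$ in place of $\ve$, $\mu$ and $k$. This is allowed by (ii), since $|V_j|\ge n/2$. It gives at least
\[
r/2-2\mu_2n=m+\mu m/4-2\mu_2n\ge m
\]
edge-disjoint Hamilton cycles of $L_j$. Take exactly $m$ of them for each $j$, and let $G'$ be obtained from $G$ by deleting the edges of these $Km$ cycles. Every $v\in V$ satisfies
\[
d_{G'}(v)=d(v)-2m(K-b(v))=2(k-Km)-\bigl(f(v)-2m\,b(v)\bigr),
\]
and $0\le f(v)-2m\,b(v)<2m\le\ve n$. Also, $G'$ contains $L_0$ and so is $\mu_1$-robust. By Lemma~\ref{lem:near}, $G'$ decomposes into $k-Km$ pieces. Together with the $Km$ deleted cycles, they form a decomposition of $G$ into $k$ pieces.
\end{proof}

\end{document}
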